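# On the limits of linear precoding for flat fading MIMO systems equipped with MMSE receivers: a converse for all space-time codes

Claude

*Autonomous unpublished manuscript*

### Abstract

This paper determines what a linear MMSE receiver can achieve on a bi-correlated Rayleigh channel with $t$ transmit and $r$ receive antennas when the transmitter, which knows only the channel statistics, may use any linear space-time code. The length of the code and its number of streams are unrestricted. The largest ergodic mutual information (EMI) is obtained in closed form up to a constant that depends only on $t$ and $r$. The optimum diversity-multiplexing tradeoff is shown to be exactly
$$d(m)=\sum_{l=1}^{\min(t,r)}(t+r-2l+1)(1-m/l)^+ .$$
For large i.i.d. channels, whose EMI grows linearly with the number of antennas, it is proved that no code improves on antenna selection by more than $O(1)$. In all three cases, the limit is reached by precoders that do not spread symbols over time.

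## I. INTRODUCTION

The linear MMSE receiver turns a MIMO channel into scalar channels that ordinary decoders can handle. The price is a loss of mutual information, which the transmitter may try to reduce by precoding. Artigue and Loubaton [1] studied this problem for bi-correlated Rayleigh channels whose statistics are known to the transmitter. They maximized large system approximations of the EMI over precoding matrices. For i.i.d. channels, they found that the first order approximation is maximized by sending equal power on a subset of the antennas.

A precoding matrix acts on one channel use at a time. It is a very particular linear dispersion code [3], and the general codes, which spread real symbols over antennas and time, can be decoded by the same kind of receiver. They can also do better: for $t=2$ and $r=1$, the Alamouti code [4] lets the MMSE receiver reach capacity. The basic question is therefore whether a well designed code can remove the loss, or whether the loss is inherent in linear reception. Answering it requires a converse that holds for every code.

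Earlier results concern particular families of codes. For spatial multiplexing with $t\le r$, Kumar, Caire and Moustakas [6] proved that the diversity-multiplexing tradeoff (DMT) of the MMSE receiver is $(r-t+1)(1-m/t)$, far below the tradeoff of Zheng and Tse [5]. The fixed rate case is treated in [7], and codes of full symbol rate in [10]. At the other extreme, Toeplitz codes give full diversity with linear receivers and approach the optimum DMT when $r=1$ [8], but codes satisfying the full diversity criterion of [9] carry at most one symbol per channel use. On the ergodic side, exact expressions [12] and large system limits [13], [14] are known for spatial multiplexing, and [11] bounds the mutual information of symbolwise decodable codes. Linear precoding does achieve the Zheng–Tse tradeoff with decision feedback [15], and capacity within a constant gap with integer forcing [16]. We know of no earlier determination of the EMI or of the DMT of the plain linear receiver over all linear codes.

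We give three such results. Let $n=\min(t,r)$, let $\rho$ be the signal to noise ratio, and let $(c_l)$ and $(d_j)$ be the eigenvalues of the receive and transmit covariance matrices, in decreasing order. Theorem 1 states that the best EMI over all codes is

$$\max_{1\le l\le n}\ \sum_{j=1}^{l}\log(1+\rho\,c_l\,d_j)\tag{1}$$

up to a constant depending only on $t$ and $r$. To the same accuracy, the Shannon capacity is $\sum_l\log(1+\rho c_ld_l)$. With a linear receiver, all $l$ streams thus suffer the $l$-th receive eigenvalue. Theorem 2 states that the optimum DMT over all codes is

$$d(m)=\sum_{l=1}^{n}w_l\Big(1-\frac ml\Big)^+,\qquad w_l=t+r-2l+1.\tag{2}$$

The tradeoff of [6] is the last term of this sum. Theorem 3 states that, on large i.i.d. channels, the antenna selection scheme of [1] is within $O(1)$ of the best code.

The main difficulty is uniformity in the length of the code. In a long code, the set of well decoded streams can vary with the channel, and the individual SINRs need not concentrate. We first show that the SINRs may nevertheless be replaced by their geometric means. We then duplicate each receive antenna in turn, which bounds the MMSE rate by the Shannon rate of a degraded channel.

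Section II sets up the problem. Sections III, IV and V prove the three theorems, and two auxiliary lemmas are proved in the appendices.

**General Notations.** Logarithms are natural and $x^+=\max(x,0)$. The norm $\|\cdot\|$ is the Euclidean (Frobenius) norm, $\preceq$ is the positive semidefinite order, and $(\cdot)^\top$ and $(\cdot)^H$ are the transpose and the conjugate transpose. In Sections III and IV, $C$ is a positive constant that depends only on $t$ and $r$ and may differ between occurrences.

## II. PROBLEM STATEMENT

As in [1], the channel matrix is known to the receiver and is given by

$$\mathbf H=\mathbf C_R^{1/2}\,\mathbf G\,\mathbf C_T^{1/2},$$

where the $r\times t$ matrix $\mathbf G$ has i.i.d. $\mathcal{CN}(0,1)$ entries. After unitary changes of basis, $\mathbf C_R=\mathrm{Diag}(c_1,\dots,c_r)$ and $\mathbf C_T=\mathrm{Diag}(d_1,\dots,d_t)$, with positive nonincreasing entries. The noise is white Gaussian with unit variance, and the total transmit power is $\rho$ (this is $1/\sigma^2$ in [1]).

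A *code* of length $T$ is any finite family of complex $t\times T$ matrices $\mathbf A_1,\dots,\mathbf A_N$ such that

$$\frac1{2T}\sum_{j=1}^N\|\mathbf A_j\|^2\le\rho .$$

It transmits $\sum_js_j\mathbf A_j$, where the streams $s_j$ are independent real $\mathcal N(0,1/2)$ variables. A precoding matrix $\mathbf K$ is the code of length one formed by the columns of $\mathbf K$ and of $\mathbf i\mathbf K$. The $T$ channel uses may be divided into fading blocks of lengths $T_b$, which see independent copies $\mathbf H_b$ of $\mathbf H$. We write $\mathbf A_{j,b}$ for the part of $\mathbf A_j$ sent in block $b$.

Stacking real and imaginary parts gives a real model $\mathbf y=\mathbf B\mathbf s+\mathbf n$. Let $\mathbf B_a$ be the $2T\times N$ submatrix of $\mathbf B$ associated with receive antenna $a$. These submatrices are independent. The matrix $\mathbf S=\mathbf B^\top\mathbf B=\sum_a\mathbf B_a^\top\mathbf B_a$ depends on the channel only through the family $\mathbf W$ of matrices $\mathbf W_b=\mathbf H_b^H\mathbf H_b$:

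$$S_{jk}=\sum_b\Re\,\mathrm{Tr}\big(\mathbf A_{j,b}^H\mathbf W_b\mathbf A_{k,b}\big).$$

Put $\mathbf Q=(\mathbf I+\mathbf S)^{-1}$. The MMSE filter gives stream $j$ the SINR $\beta_j=1/Q_{jj}-1$, which no other linear filter exceeds. The mutual information per channel use is

$$\mathcal I(\mathbf W)=\frac1{2T}\sum_{j=1}^N\log(1+\beta_j),$$

and the EMI is $I_{mmse}=\mathbb E\,\mathcal I(\mathbf W)$. For a precoding matrix, these are the figures of merit of [6] and [1] respectively. We denote by $I^*$ the supremum of $I_{mmse}$ over all codes and all divisions into blocks.

*Lemma 1:*

(i) $\mathcal I$ is nondecreasing in each $\mathbf W_b$. Deleting streams does not decrease the remaining SINRs, and $\beta_j\le S_{jj}$.

(ii) If each $\mathbf W_b$ has rank at most $n$, then $\sum_j(1-Q_{jj})\le2nT$, and $\mathcal I(\kappa\mathbf W)\le\mathcal I(\mathbf W)+n\log\kappa$ for $\kappa\ge1$.

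**Proof.** Item (i) follows from $1+\beta_j=\min\{\mathbf x^\top(\mathbf I+\mathbf S)\mathbf x:x_j=1\}$. For (ii), we have $\mathrm{Tr}(\mathbf I-\mathbf Q)\le\mathrm{Rank}(\mathbf S)\le2nT$. When $\mathbf W$ is scaled by $\kappa$, the derivative of $-\log Q_{jj}$ with respect to $\log\kappa$ is $1-(\mathbf Q^2)_{jj}/Q_{jj}\le1-Q_{jj}$. Summing over $j$ and integrating gives the last claim. ∎

## III. APPROXIMATION OF THE OPTIMUM EMI

We need two elementary facts. The first is a Gaussian version of Mahler's inequalities [19], proved in Appendix A.

*Lemma 2:* Let $p$ be a nonzero real polynomial, of degree at most $k_i$ in its $i$-th variable, and let $\mathbf g$ have i.i.d. $\mathcal N(0,1/2)$ entries. Then $\log|p(\mathbf g)|$ is integrable. Moreover, there is an absolute constant $C_0$ such that, for every $\mathbf x$,

$$\log|p(\mathbf x)|\le\mathbb E\log|p(\mathbf g)|+\sum_ik_i\big(C_0+\log(1+|x_i|)\big).$$

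For the second fact, let $\mathbf L$ be invertible and lower triangular, and let $\mathbf\Gamma$ be diagonal with positive nonincreasing entries. The entries of $\mathbf\Gamma^{1/2}\mathbf L^{\pm1}\mathbf\Gamma^{-1/2}$ are bounded in modulus by those of $\mathbf L^{\pm1}$. Hence

$$\kappa^{-1}\mathbf\Gamma\preceq\mathbf L^H\mathbf\Gamma\mathbf L\preceq\kappa\mathbf\Gamma\qquad\text{whenever }\kappa\ge\|\mathbf L\|^2+\|\mathbf L^{-1}\|^2.\tag{3}$$

Fix a code. For a deterministic matrix $\mathbf E\succeq\mathbf I$ and any list $\mathbf c$ of receive gains, with one antenna per entry, define

$$f(\mathbf E,\mathbf c)=\frac1{2T}\,\mathbb E\log\det(\mathbf E+\mathbf S),\qquad\phi(\mathbf c)=f(\mathbf I,\mathbf c).$$

Thus $\phi$ is the Shannon EMI of the code. From now on, $\mathbf c=(c_1,\dots,c_r)$ and

$$\mathbf E=\mathrm{Diag}\big(e^{\mathbb E\log(1+\beta_j)}\big),\qquad\text{so that}\qquad f(\mathbf E,\emptyset)=\frac1{2T}\log\det\mathbf E=I_{mmse}.\tag{4}$$

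Replacing $\mathbf I$ by $\mathbf E$ amounts to giving the receiver a noisy copy of each stream, at the typical SINR of that stream. This side information adds little to what the receiver already has.

*Proposition 1:* $f(\mathbf E,\mathbf c)\le\phi(\mathbf c)+C$.

**Proof.** For $J\subset\{1,\dots,N\}$, let $p_J$ be the principal minor of $\mathbf S$ indexed by $J$, with $p_\emptyset=1$. For every $\mathbf x\in\mathbb R^N$,

$$\det\big(\mathrm{Diag}(e^{x_j})+\mathbf S\big)=\sum_Jp_J\exp\Big(\sum_{j\notin J}x_j\Big).\tag{5}$$

We discard the sets $J$ for which $p_J$ vanishes identically.

By the Cauchy–Binet formula, $p_J$ is a sum of squares of minors of $\mathbf B$. Each of the $2rt$ real coordinates of $\mathbf G_b$ enters $\mathbf B$ affinely, and only through $2T_b$ rows. Therefore $p_J$ has degree at most $4T_b$ in that coordinate. By Lemma 2, there is a single random variable $\xi$, with $\mathbb E\xi\le CT$, such that $\log p_J\le\mathbb E\log p_J+\xi$ for all $J$.

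Put $x_j=\log(1+\beta_j)$ and $\mathbf D=\mathrm{Diag}(\beta_j)$. Using (5) twice, we get

$$\begin{aligned}\mathbb E\log\det(\mathbf E+\mathbf S)&\le\log\sum_J\exp\Big(\mathbb E\Big[\log p_J+\sum_{j\notin J}x_j\Big]\Big)+CT\\&\le\mathbb E\log\det(\mathbf I+\mathbf D+\mathbf S)+CT.\end{aligned}$$

The second step is Jensen's inequality for the convex function $\mathbf u\mapsto\log\sum_Je^{u_J}$. Finally, by Lemma 1,

$$\log\frac{\det(\mathbf I+\mathbf D+\mathbf S)}{\det(\mathbf I+\mathbf S)}=\log\det(\mathbf I+\mathbf D\mathbf Q)\le\mathrm{Tr}(\mathbf D\mathbf Q)=\sum_j(1-Q_{jj})\le2nT.$$

Dividing by $2T$ completes the proof. ∎

*Proposition 2:* Put $c^{(0)}_1=c_1$ and $c^{(0)}_l=c_l^{\,l}/c_{l-1}^{\,l-1}$ for $2\le l\le r$. Every code satisfies

$$I_{mmse}\le\sum_{l=1}^n\log\big(1+\rho\,c_l^{(0)}d_l\big)+C.$$

**Proof.** For $1\le a\le r$, let $\mathbf c^{(a)}$ be obtained from $\mathbf c$ by repeating $c_a$ and deleting the last entry. Thus $c^{(a)}_l=c_l$ for $l\le a$ and $c^{(a)}_l=c_{l-1}$ for $l>a$. These lists are nonincreasing, and a direct count gives, entrywise,

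$$\log\mathbf c=\frac1{r+1}\sum_{a=0}^r\log\mathbf c^{(a)}.\tag{6}$$

Let $\mathbf B_a'$ be a copy of $\mathbf B_a$ independent of $\mathbf B$. Then

$$\begin{aligned}&f(\mathbf E,(c_1,\dots,c_a))-f(\mathbf E,(c_1,\dots,c_{a-1}))\\&\qquad=\frac1{2T}\mathbb E\log\det\Big(\mathbf I+\mathbf B_a'\Big(\mathbf E+\sum_{a'<a}\mathbf B_{a'}^\top\mathbf B_{a'}\Big)^{-1}\mathbf B_a'^\top\Big)\\&\qquad\ge\frac1{2T}\mathbb E\log\det\big(\mathbf I+\mathbf B_a'(\mathbf E+\mathbf S)^{-1}\mathbf B_a'^\top\big)\\&\qquad=f(\mathbf E,(\mathbf c,c_a))-f(\mathbf E,\mathbf c)\ \ge\ \phi(\mathbf c^{(a)})-f(\mathbf E,\mathbf c).\end{aligned}$$

The last inequality holds because $\mathbf E\succeq\mathbf I$ and because removing an antenna cannot increase $f$. We sum over $a$ and use (4) and Proposition 1, which gives

$$I_{mmse}\le(r+1)\phi(\mathbf c)-\sum_{a=1}^r\phi(\mathbf c^{(a)})+C.\tag{7}$$

We now make the channel triangular. If $t<r$, we add $r-t$ unused transmit antennas with $d_j=0$. Almost surely, $\mathbf G_b=\mathbf L_b\mathbf U_b$, where $\mathbf L_b$ is an $r\times r$ lower triangular matrix with unit diagonal and $(\mathbf U_b)_{lj}=0$ for $j<l$. The number
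$$\kappa_b=\|\mathbf L_b\|^2+\|\mathbf L_b^{-1}\|^2+\|\mathbf U_b\|^2\ge1$$
is a rational function of the real coordinates of $\mathbf G_b$. Hence $\mathbb E\log\kappa_b\le C$ by Lemma 2.

Define $\tilde\phi$ as $\phi$, with each $\mathbf G_b$ replaced by $\mathbf U_b$. It has the following three properties.

- *If $\mathbf c'$ is nonincreasing, then $|\phi(\mathbf c')-\tilde\phi(\mathbf c')|\le C$.* By (3), the two versions of $\mathbf W_b$ are within a factor $\kappa_b$ of each other. Block $b$ contributes to $\mathbf S$ a term of rank at most $2rT_b$. Multiplying this term by $\kappa_b$ increases $\log\det(\mathbf I+\mathbf S)$ by at most $2rT_b\log\kappa_b$.

- *$\tilde\phi(\mathbf c')$ is a convex function of $\log\mathbf c'$.* Indeed, by the Cauchy–Binet formula, $\det(\mathbf I+\mathbf S)$ is a polynomial in $\mathbf c'$ with nonnegative coefficients.

- *For every positive $\mathbf c'$, ordered or not,*
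$$\tilde\phi(\mathbf c')\le\sum_{l=1}^n\log(1+\rho c_l'd_l)+C.\tag{8}$$
To see this, put $\rho_b=\frac1{2T_b}\sum_j\|\mathbf A_{j,b}\|^2$. Row $l$ of $\mathbf U_b\mathbf C_T^{1/2}$ has squared norm at most $\kappa_bd_l$. Antenna $l$ therefore contributes in block $b$ a term of rank at most $2T_b$ and of trace at most $2T_b\rho_b\kappa_bc_l'd_l$. Subadditivity of $\log\det(\mathbf I+\cdot)$ and the arithmetic-geometric mean inequality give
$$\tilde\phi(\mathbf c')\le\sum_{l,b}\frac{T_b}T\,\mathbb E\log(1+\kappa_b\rho_bc_l'd_l).$$
Then (8) follows from $\mathbb E\log\kappa_b\le C$, from $\sum_bT_b\rho_b\le T\rho$ and from the concavity of the logarithm.

The first property allows us to replace $\phi$ by $\tilde\phi$ in (7). By the second property and (6), we get $I_{mmse}\le\tilde\phi(\mathbf c^{(0)})+C$. We conclude by (8). ∎

*Theorem 1:* For all $\rho$, $\mathbf C_R$ and $\mathbf C_T$,

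$$\Big|\,I^*-\max_{1\le l\le n}\sum_{j=1}^l\log(1+\rho\,c_l\,d_j)\Big|\le C,$$

where $C$ depends only on $t$ and $r$. The lower bound is achieved by sending $l$ streams of equal power on the $l$ strongest eigenvectors of $\mathbf C_T$.

**Proof.** For the upper bound, we apply Proposition 2 to a better channel. For $l\le n$, put

$$\Pi=\max_{k\le n}\prod_{j=1}^k\rho c_kd_j,\qquad g_l=\Big(\frac{\Pi}{d_1\cdots d_l}\Big)^{1/l}.$$

Then $g_l\ge\rho c_l$ and $g_{l+1}^{l+1}d_{l+1}=g_l^l$. Let $k$ be the first index such that $k=n$ or $g_kd_{k+1}\le1$. For $l<k$, the inequality $g_ld_{l+1}>1$ implies $g_{l+1}<g_l$. The gains $c_l'=g_{\min(l,k)}/\rho$, $1\le l\le r$, are therefore nonincreasing, and they satisfy $c_l'\ge c_l$.

By Lemma 1, replacing $\mathbf c$ by $\mathbf c'$ does not decrease $I_{mmse}$. For these gains, $\rho\,c_l'^{(0)}d_l$ equals $\Pi$ if $l=1$, equals $1$ if $2\le l\le k$, and equals $g_kd_l\le1$ if $k<l\le n$. Hence $I_{mmse}\le\log(1+\Pi)+C$, and $\log(1+\Pi)$ is at most (1).

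For the lower bound, let $\mathbf K$ consist of the first $l$ columns of $\sqrt{\rho/l}\,\mathbf I_t$. Let $\mathbf G_{[l]}$ be the upper left $l\times l$ block of $\mathbf G$, and put $\mu=\|\mathbf G_{[l]}^{-1}\|^{-2}$. Then

$$\mathbf K^H\mathbf H^H\mathbf H\mathbf K\succeq\frac\rho l\,c_l\,\mu\,\mathrm{Diag}(d_1,\dots,d_l).$$

Complex stream $j$ thus has SINR at least $\rho c_ld_j\mu/l$. Since $\mathbb E|\log\mu|\le C$ by Lemma 2, the result follows. ∎

*Remark 1:* The ergodic Shannon capacity is $\sum_{l\le n}\log(1+\rho c_ld_l)$ up to a constant of the same kind. The upper bound is (8) at $\mathbf c'=\mathbf c$, and the lower bound follows from the leading minors of $\mathbf H$. The loss of linear reception can therefore be unbounded. If $t=r=2$, $\mathbf C_T=\mathbf I$ and $\mathbf c=(1,\rho^{-1/2})$, the capacity is $\frac32\log\rho+O(1)$, whereas no code gives more than $\log\rho+O(1)$.

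## IV. OPTIMUM DIVERSITY-MULTIPLEXING TRADEOFF

In this section, the code sees a single fading block, and an outer code operates across the streams as in [6]. We put

$$P^*_{out}(R,\rho)=\inf\ \mathbb P\big(\mathcal I(\mathbf H^H\mathbf H)<R\big),$$

where the infimum is over all codes of all lengths. We first bound $\mathcal I$ in both directions in terms of the eigenvalues of the channel.

*Proposition 3:* Let $\mathbf V$ be uniformly distributed on the $n\times t$ matrices with orthonormal rows, and let $\mathbf\Gamma=\mathrm{Diag}(\gamma_1,\dots,\gamma_n)$ with $\gamma_1\ge\dots\ge\gamma_n>0$. There is a constant $C_1$, depending only on $t$ and $r$, such that every code satisfies

$$\mathbb E\,\mathcal I(\mathbf V^H\mathbf\Gamma\mathbf V)\le\max_{l\le n}\ l\log(1+\rho\gamma_l)+C_1.$$

**Proof.** Gram–Schmidt orthonormalization of the rows of an $n\times t$ i.i.d. Gaussian matrix gives $\mathbf G=\mathbf L\mathbf V$, with $\mathbf L$ lower triangular and $\mathbf V$ uniform. Put
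$$\kappa=\|\mathbf L\|^2+\|\mathbf L^{-1}\|^2=\mathrm{Tr}(\mathbf G\mathbf G^H)+\mathrm{Tr}\big((\mathbf G\mathbf G^H)^{-1}\big).$$
Then $\kappa\ge1$, and $\mathbb E\log\kappa\le C$ by Lemma 2. By (3), $\mathbf V^H\mathbf\Gamma\mathbf V\preceq\kappa\,\mathbf G^H\mathbf\Gamma\mathbf G$. It remains to apply Lemma 1, and then Theorem 1 with $n$ receive antennas, $\mathbf C_R=\mathbf\Gamma$ and $\mathbf C_T=\mathbf I$. ∎

The matching scheme applies cyclic delays to $l$ Fourier beams and lets $l$ vary from one channel use to another. Time-varying precoders without spreading were used for another purpose in [17]. The determinant argument below is the known folded Wronskian criterion (see [18]).

*Proposition 4:* Let $(p_1,\dots,p_n)$ be a probability vector and let $0<\epsilon<1$. There exist $T$ and $\eta\in(0,1]$ such that, for each $\rho$, some code of length $T$ satisfies

$$\mathcal I(\mathbf W)\ge(1-\epsilon)\sum_{l=1}^np_l\,l\log(1+\eta\rho\lambda_l)$$

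for every $\mathbf W\succeq0$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $\mathbf W$.

**Proof.** Let $\omega=e^{2\pi\mathbf i/t}$. Let $\mathbf F_l(z)$ be the $t\times l$ matrix with entries $t^{-1/2}(\omega^kz)^q$, where $0\le q<t$ and $0\le k<l$. Its columns are orthonormal when $|z|=1$.

If the $l\times t$ matrix $\mathbf P$ has orthonormal rows, then $\det(\mathbf P\mathbf F_l(z))$ is a nonzero polynomial of degree less than $nt$. Indeed, after invertible row operations, the rows of $\mathbf P$, read as polynomials, have distinct degrees $q_1,\dots,q_l<t$. The coefficient of $z^{q_1+\dots+q_l}$ is then a nonzero multiple of the Vandermonde determinant $\det(\omega^{kq_a})$.

Choose $T$ so large that $m_l=\lfloor p_lT\rfloor$ satisfies $m_l-nt\ge(1-\epsilon)p_lT$ whenever $p_l>0$. For each such $l$, devote $m_l$ channel uses to the precoders $\mathbf K=\sqrt{\rho/l}\,\mathbf F_l(z)$, taken at $m_l$ distinct points of the unit circle, with new symbols in each use. Consider the smallest singular values of the $m_l$ matrices $\mathbf P\mathbf F_l(z)$. The $(m_l-nt)$-th largest of them is a positive continuous function of $\mathbf P$. By compactness, its square is at least $n\eta$ for some $\eta\in(0,1]$ independent of $\mathbf P$ and $l$.

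Now choose $\mathbf P$ from the $l$ leading eigenvectors of $\mathbf W$, so that $\mathbf W\succeq\lambda_l\mathbf P^H\mathbf P$. In at least $(1-\epsilon)p_lT$ channel uses, we have $\mathbf K^H\mathbf W\mathbf K\succeq\eta\rho\lambda_l\mathbf I$. In each of them, all $l$ complex streams have SINR at least $\eta\rho\lambda_l$. ∎

*Theorem 2:* For fixed $\mathbf C_R$ and $\mathbf C_T$, and for $0<m<n$,

$$\lim_{\rho\to\infty}\ -\frac{\log P^*_{out}(m\log\rho,\rho)}{\log\rho}=d(m),$$

where $d(m)$ is given by (2).

**Proof.** We have $c_r\mathbf I\preceq\mathbf C_R\preceq c_1\mathbf I$, and $\mathbf C_T^{\pm1/2}$ can be absorbed into the code. Hence $P^*_{out}(R,\rho)$ lies between its values for the i.i.d. channel at powers $c_1d_1\rho$ and $c_rd_t\rho$. Since $d$ is continuous, we may assume $\mathbf H=\mathbf G$.

In that case, $\mathbf G^H\mathbf G=\mathbf V^H\mathrm{Diag}(\lambda_1,\dots,\lambda_n)\mathbf V$, where $\mathbf V$ is uniform and independent of $\lambda_1>\dots>\lambda_n$. The joint density of these eigenvalues is proportional to (see [2])

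$$\prod_l\lambda_l^{|t-r|}e^{-\lambda_l}\prod_{l<k}(\lambda_l-\lambda_k)^2\ \le\ \prod_l\lambda_l^{w_l-1}e^{-\lambda_l}.\tag{9}$$

We first prove the converse. Put $R=m\log\rho$, and take $\rho$ so large that $R'=R-C_1-n-1\ge0$. Let $\gamma_l=\min(1,e^{R'/l}/\rho)$. Then $l\log(1+\rho\gamma_l)\le R'+n$ for every $l$.

Suppose that $\lambda_l\le\gamma_l$ for all $l$. By Lemma 1 and Proposition 3, the mean of $\mathcal I$ given the eigenvalues is at most $R-1$. By Markov's inequality, the conditional outage probability is at least $1/R$.

It remains to bound the probability of this event. On the box $4^{-l}\gamma_l\le\lambda_l\le2\cdot4^{-l}\gamma_l$, we have $\lambda_k\le\lambda_l/2$ for $k>l$, so the density is at least $C^{-1}\prod_l\gamma_l^{w_l-1}$. The volume of the box is at least $C^{-1}\prod_l\gamma_l$, and $\gamma_l\ge C^{-1}\rho^{-(1-m/l)^+}$. Consequently, every code satisfies

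$$\mathbb P(\mathcal I<m\log\rho)\ge\frac1{CR}\prod_l\gamma_l^{w_l}\ge\frac{\rho^{-d(m)}}{C\log\rho}.$$

For achievability, put $Z=\sum_{l>m}w_l/l$. We use Proposition 4 with $p_l=w_l/(lZ)$ for $l>m$ and $p_l=0$ otherwise. An outage then implies

$$\prod_{l>m}(\eta\rho\lambda_l)^{-(1-\epsilon)w_l}\ge\rho^{-mZ}.$$

By (9), $\mathbb E\prod_{l>m}\lambda_l^{-(1-\epsilon)w_l}$ is finite. Markov's inequality therefore shows that the outage probability is $O(\rho^{-\delta})$, with

$$\delta=(1-\epsilon)\sum_{l>m}w_l-mZ=d(m)-\epsilon\sum_{l>m}w_l .$$

Letting $\epsilon\to0$ completes the proof. ∎

The Zheng–Tse tradeoff can be written as $\sum_lw_l\min(1,(l-m)^+)$. It coincides with $d(m)$ if $n=1$, and it is strictly larger on the whole interval $(0,n)$ if $n\ge2$. The following table gives the diversity gains for $t=r=4$.

| Multiplexing gain $m$ | $0^+$ | 1 | 2 | 3 |
|---|---|---|---|---|
| Spatial multiplexing, MMSE receiver [6] | 1 | 0.75 | 0.5 | 0.25 |
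| Best linear code, MMSE receiver (Theorem 2) | 16 | 5.25 | 1.5 | 0.25 |
| Optimum receiver [5] | 16 | 9 | 4 | 1 |

*Remark 2:* The converse was proved conditionally on the eigenvalues. On the i.i.d. channel, it therefore remains valid if the transmitter knows them and adapts its code to them, at power $\rho$. In particular, feeding back the best number of streams as a function of the eigenvalues does not improve $d(m)$.

The same two propositions determine the worst case loss of linear reception.

*Corollary 1:* Consider all $r\times t$ matrices $\mathbf H$ such that $\log\det(\mathbf I+\frac\rho t\mathbf H^H\mathbf H)\ge R$. Let $R^*$ be the supremum of the rates that a single code guarantees on all of them. Then $R^*/R\to1/h_n$ as $R\to\infty$, where $h_n=1+\frac12+\dots+\frac1n$.

**Proof.** Proposition 3 with $\rho\gamma_l=t\,e^{R/(lh_n)}$ gives $R^*\le R/h_n+C$. Proposition 4 with $p_l=1/(lh_n)$ gives $R^*\ge(1-\epsilon)(R+n\log\eta)/h_n$. ∎

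## V. THE LARGE SYSTEM REGIME FOR I.I.D. CHANNELS

The constant of Theorem 1 grows with the number of antennas, so a different argument is needed when $t$ and $r$ are large and $\rho$ is fixed. In this section, $\mathbf C_R=\mathbf I$ and $\mathbf C_T=\mathbf I$, and several fading blocks are allowed again. We define

$$\hat I(t,r,\rho)=\max\Big\{s\log(1+\beta):\ 0\le s\le t,\ \beta\ge0,\ \frac{s\beta}\rho+\frac{s\beta}{1+\beta}\le r\Big\},\tag{10}$$

where $s$ is real, and $\hat I(t,r,0)=0$. With equality, the last constraint is the Tse–Hanly equation [13] for $s$ streams of equal power. For $t=r$ and integer $s$, (10) is the optimum found in [1, Proposition 4]. The next lemma is proved in Appendix B.

*Lemma 3:*

(i) $\hat I(t,r+1,(1+1/r)\rho)\le\hat I(t,r,\rho)+3\rho$.

(ii) For $\rho>0$ and $c>0$, there is $\theta>0$ with the following property. If $t\ge cr$, then each maximizer in (10) satisfies $s\ge\theta r$, and
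$$\hat I(t,r,\rho')\le\hat I(t,r,\rho)-\theta r(\rho-\rho')\qquad\text{for }0\le\rho'\le\rho.$$

(iii) On $(1,\infty)$, the function $\zeta\mapsto2\log\zeta/(1-\zeta^{-2})$ is concave, and $\zeta\mapsto1/(1-\zeta^{-2})$ is convex.

Let $\mathbf\Sigma=\mathbb E(\mathbf B_a^\top\mathbf B_a)$. This is the real Gram matrix of the $\mathbf A_j$, so that $\mathrm{Tr}\,\mathbf\Sigma\le2T\rho$ and $\mathrm{Rank}(\mathbf\Sigma)\le2tT$. We write $\overline{\mathbf Q}=\mathbb E\mathbf Q$ and $\mathrm{tr}=\frac1{2T}\mathrm{Tr}$.

*Proposition 5:* Every code satisfies

$$-\frac1{2T}\log\det\overline{\mathbf Q}\le\hat I\big(t,r+1,(1+1/r)\rho\big).$$

**Proof.** Add an independent receive antenna with matrix $\mathbf B_0$, and put

$$\mathbf Q_+=(\mathbf Q^{-1}+\mathbf B_0^\top\mathbf B_0)^{-1},\qquad\mathbf\Delta=\mathbf B_0\mathbf Q\mathbf B_0^\top.$$

We have $\mathbf I-\mathbf Q_+=\sum_{a=0}^r\mathbf Q_+\mathbf B_a^\top\mathbf B_a$ and $\mathbf Q_+\mathbf B_0^\top=\mathbf Q\mathbf B_0^\top(\mathbf I+\mathbf\Delta)^{-1}$. Since the antennas are exchangeable,

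$$\mathbf I-\mathbb E\mathbf Q_+=(r+1)\,\mathbb E\big[\mathbf Q\mathbf B_0^\top(\mathbf I+\mathbf\Delta)^{-1}\mathbf B_0\big].\tag{11}$$

Define

$$\ell=\mathrm{tr}(\mathbf I-\overline{\mathbf Q}),\qquad z=\mathrm{tr}\big[\overline{\mathbf Q}^{-1/2}(\mathbf I-\overline{\mathbf Q})\big],\qquad v=\mathbb E\,\mathrm{tr}\big[\mathbf\Delta(\mathbf I+\mathbf\Delta)^{-1}\big].$$

We may assume $\ell>0$, since otherwise $\overline{\mathbf Q}=\mathbf I$. As $\mathbf Q_+\preceq\mathbf Q$, the trace of (11) gives $(r+1)v\ge\ell$. For the same reason,
$$v=\mathbb E\,\mathrm{tr}(\mathbf B_1\mathbf Q_+\mathbf B_1^\top)\le\mathbb E\,\mathrm{tr}(\mathbf B_1\mathbf Q\mathbf B_1^\top)=\ell/r.$$

We multiply (11) by $\overline{\mathbf Q}^{-1/2}$ and take the trace. Using $\mathbf Q_+\preceq\mathbf Q$ and the Cauchy–Schwarz inequality, we get

$$z^2\le(r+1)^2\ \mathbb E\,\mathrm{tr}\big[\mathbf B_0\overline{\mathbf Q}^{-1/2}\mathbf Q\,\overline{\mathbf Q}^{-1/2}\mathbf B_0^\top\big]\ \mathbb E\,\mathrm{tr}\big[\mathbf\Delta(\mathbf I+\mathbf\Delta)^{-2}\big].$$

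By independence, the first expectation equals $\mathrm{tr}\,\mathbf\Sigma\le\rho$. The matrix $\mathbf\Delta$ has size $2T$, so the concavity of $u\mapsto u(1-u)$ bounds the second expectation by $v(1-v)$. With the two bounds on $v$, this yields

$$z^2\le(1+1/r)\rho\ \ell\,(r+1-\ell).\tag{12}$$

Write the eigenvalues of $\overline{\mathbf Q}$ that differ from $1$ as $\zeta_k^{-2}$, with $\zeta_k>1$. There are at most $2tT$ of them, because $\mathbf B$ vanishes on the kernel of $\mathbf\Sigma$. The weights $\pi_k=(1-\zeta_k^{-2})/(2T\ell)$ sum to one, and $\zeta=\sum_k\pi_k\zeta_k$ equals $z/\ell$. Put $\beta=\zeta^2-1$ and $s=\ell/(1-\zeta^{-2})$. Lemma 3 (iii) and Jensen's inequality give

$$-\frac1{2T}\log\det\overline{\mathbf Q}=\ell\sum_k\pi_k\frac{2\log\zeta_k}{1-\zeta_k^{-2}}\le s\log(1+\beta),\qquad s\le\ell\sum_k\frac{\pi_k}{1-\zeta_k^{-2}}\le t.$$

Finally, $s\beta=z^2/\ell$ and $s\beta/(1+\beta)=\ell$. Hence (12) says exactly that $(s,\beta)$ satisfies the last constraint in (10) for $r+1$ antennas and power $(1+1/r)\rho$. ∎

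*Theorem 3:* Let $\rho>0$ and $c>0$. There is a constant $C'$, depending only on $\rho$ and $c$, such that, whenever $t\ge cr$,

$$|I^*-\hat I(t,r,\rho)|\le C'.$$

The lower bound is achieved by sending equal power on a subset of the antennas.

**Proof.** Take $\theta$ from Lemma 3, and choose $L>0$ with $\log(1+L)/L\le\theta$. Consider any code. Call stream $j$ strong if $r\Sigma_{jj}>L$, and let $\rho'$ be the total power of the other streams.

Since $\mathbb E\beta_j\le\mathbb ES_{jj}=r\Sigma_{jj}$, a strong stream satisfies $\mathbb E\log(1+\beta_j)\le\theta r\Sigma_{jj}$. The strong streams thus contribute at most $\theta r(\rho-\rho')$ to $I_{mmse}$. By Lemma 1 (i) and Lemma 3 (ii), it is enough to delete them and to show that the remaining code satisfies

$$I_{mmse}\le\hat I(t,r,\rho')+C'.\tag{13}$$

We first bound the fluctuations of the $Q_{jj}$. Let $\mathbf e_j$ be the $j$-th canonical vector. When the matrices $\mathbf G_b$ vary,
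$$dQ_{jj}=-2(\mathbf B\mathbf Q\mathbf e_j)^\top(d\mathbf B)\mathbf Q\mathbf e_j.$$
Here $\|\mathbf B\mathbf Q\mathbf e_j\|^2=(\mathbf Q-\mathbf Q^2)_{jj}\le1/4$, and

$$\|(d\mathbf B)\mathbf Q\mathbf e_j\|^2\le\Big\|\sum_kQ_{kj}\mathbf A_k\Big\|^2\sum_b\|d\mathbf G_b\|^2=(\mathbf Q\mathbf\Sigma\mathbf Q)_{jj}\sum_b\|d\mathbf G_b\|^2 .$$

The Gaussian Poincaré inequality, $\mathrm{Var}(F)\le\frac12\mathbb E\|\nabla F\|^2$ for independent $\mathcal N(0,1/2)$ variables, now gives

$$\sum_j\mathrm{Var}(Q_{jj})\le\tfrac12\,\mathbb E\,\mathrm{Tr}(\mathbf Q\mathbf\Sigma\mathbf Q)\le T\rho.\tag{14}$$

Next, $S_{jj}$ is a sum of $r$ independent complex Gaussian quadratic forms, each with mean $\Sigma_{jj}$ and variance at most $\Sigma_{jj}^2$. Using $r\Sigma_{jj}\le L$ and $(x-L)^+\le x^2/(4L)$, we obtain

$$\mathbb E(\beta_j-2L)^+\le\frac{\mathrm{Var}(S_{jj})}{4L}\le\frac{\Sigma_{jj}}4.\tag{15}$$

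Let $\psi(x)=-\log x$ for $x\ge1/(1+2L)$, and continue $\psi$ by its tangent for smaller $x$. Then $\psi\le-\log$, the derivative of $\psi$ is $(1+2L)^2$-Lipschitz, and $\log(1+\beta_j)\le\psi(Q_{jj})+(\beta_j-2L)^+$. Therefore,

$$\mathbb E\log(1+\beta_j)\le-\log\overline Q_{jj}+\tfrac12(1+2L)^2\,\mathrm{Var}(Q_{jj})+\mathbb E(\beta_j-2L)^+.$$

We sum over $j$ and use (14), (15) and Hadamard's inequality:

$$I_{mmse}\le-\frac1{2T}\log\det\overline{\mathbf Q}+\frac{(1+2L)^2+1}4\,\rho.$$

Proposition 5 and Lemma 3 (i), applied at power $\rho'$, give (13).

For the lower bound, let $(s_*,\beta_*)$ be a maximizer in (10), and put $s=\lfloor s_*\rfloor$. By Lemma 3, $\beta_*\le r\rho/s_*\le\rho/\theta$, so that $s\log(1+\beta_*)\ge\hat I(t,r,\rho)-\rho/\theta$. We may thus assume $s\ge1$.

Send power $\lambda=\rho/s$ on each of $s$ antennas, whose $r\times s$ channel matrix we denote by $\mathbf G$. Put $\mathbf M=(\mathbf I+\lambda\mathbf G^H\mathbf G)^{-1}$ and $\tilde{\mathbf M}=(\mathbf I+\lambda\mathbf G\mathbf G^H)^{-1}$. The derivative of $(\mathbf M\mathbf G^H)_{ja}$ with respect to $\overline G_{aj}$ is $M_{jj}\tilde M_{aa}$. Gaussian integration by parts therefore gives

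$$\mathbb E\,\mathrm{Tr}(\mathbf I-\mathbf M)=\lambda\,\mathbb E\big[\mathrm{Tr}\,\mathbf M\ \mathrm{Tr}\,\tilde{\mathbf M}\big],\qquad\text{where }\mathrm{Tr}\,\tilde{\mathbf M}=r-s+\mathrm{Tr}\,\mathbf M.$$

Let $x=\mathbb EM_{11}=1/(1+\beta)$. Jensen's inequality gives $1-x\ge\lambda x(r-s+sx)$, that is, $s\beta/\rho+s\beta/(1+\beta)\ge r$. Hence $\beta\ge\beta_*$, and

$$I_{mmse}=-s\,\mathbb E\log M_{11}\ge s\log(1+\beta_*).$$

This completes the proof. ∎

In the regime $t/r\to c$ of [1], $\hat I$ is of order $r$, and so is its distance to the Shannon capacity [14]. Space-time coding therefore recovers a vanishing fraction of the loss, however long the code is.

## VI. CONCLUDING REMARKS

The loss of the MMSE receiver cannot be removed by linear coding at the transmitter. Precoders that act on one channel use at a time are optimal up to a constant for the EMI, and they achieve the optimum DMT provided that their directions and their number of streams vary in time. To go further with Gaussian codebooks, the receiver must do more than filter and decode each stream, as in [15] and [16].

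Two questions remain open. The constant of Theorem 1 has not been optimized, and we have not proved an analogue of Theorem 3 for correlated channels.

## APPENDIX A

### PROOF OF LEMMA 2

Let $g$ be $\mathcal N(0,1/2)$ and let $\zeta\in\mathbb C$. From $1+|\zeta|\le(1+|g|)(1+|g-\zeta|)$, we get

$$\log(1+|\zeta|)-\log|g-\zeta|\le\log(1+|g|)+\log\Big(1+\frac1{|g-\Re\zeta|}\Big).$$

Since $g$ has a bounded density, the mean of the right-hand side is at most an absolute constant $C_0$. As $|x-\zeta|\le(1+|x|)(1+|\zeta|)$, it follows that

$$\log|x-\zeta|\le\mathbb E\log|g-\zeta|+C_0+\log(1+|x|).$$

Factoring a polynomial in one variable proves the inequality in that case, and it is trivial for the zero polynomial. For several variables, we apply it to one variable at a time. Fubini's theorem applies because $(\log|p(\mathbf g)|)^+$ is integrable. Choosing $\mathbf x$ with $p(\mathbf x)\ne0$ shows that $\mathbb E\log|p(\mathbf g)|>-\infty$. ∎

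## APPENDIX B

### PROOF OF LEMMA 3

(i) Put $\kappa=1+1/r$. If $(s,\beta)$ is feasible for $(t,r+1,\kappa\rho)$, then $(s/\kappa,\beta/\kappa)$ is feasible for $(t,r,\rho)$, and its value is at least $\kappa^{-2}s\log(1+\beta)$. The claim follows from $\hat I(t,r,\rho)\le r\rho$ and $\kappa^2-1\le3/r$.

(ii) By homogeneity, $\hat I(t,r,\rho)\ge j_0r$, where $j_0=\hat I(c,1,\rho)>0$. Choose $\epsilon>0$ such that $\epsilon\log(1+\rho/\epsilon)\le j_0/2$. Let $(s,\beta)$ be a maximizer at power $\rho'$, with $s=0$ if $\rho'=0$.

If $s\le\epsilon r$, the bound $s\beta\le r\rho$ gives
$$\hat I(t,r,\rho')\le j_0r/2\le\hat I(t,r,\rho)-j_0r/2.$$
In particular, this case cannot occur for $\rho'=\rho$.

If $s>\epsilon r$, define $b(x)$ for $\rho'\le x\le\rho$ by $sb/x+sb/(1+b)=r$. Then $b\le\rho/\epsilon$ and $sb/x\ge r/(1+x)$. Implicit differentiation gives $b'\ge b/(x(1+x))$. Hence

$$\frac d{dx}\,s\log(1+b(x))\ge\frac r{(1+\rho)^2(1+\rho/\epsilon)}.$$

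Integrating from $\rho'$ to $\rho$ proves the inequality in this case. It suffices to take for $\theta$ the least of $\epsilon$, $j_0/(2\rho)$ and $(1+\rho)^{-2}(1+\rho/\epsilon)^{-1}$.

(iii) With $\zeta=e^u$, the first function is $h(u)=u+u\coth u$, and concavity in $\zeta$ means $h''\le h'$. On the one hand,
$$h'=1+\frac{\sinh u\cosh u-u}{\sinh^2u}\ge1.$$
On the other hand,
$$h''=\frac{2(u\cosh u-\sinh u)}{\sinh^3u}\le\frac23,$$
because $u\cosh u-\sinh u=\int_0^uy\sinh y\,dy\le\int_0^u\sinh^2y\cosh y\,dy=\frac13\sinh^3u$.

The second function is $1+\frac12\big(\frac1{\zeta-1}-\frac1{\zeta+1}\big)$. Its second derivative, $(\zeta-1)^{-3}-(\zeta+1)^{-3}$, is positive. ∎
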